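\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill$\square$}
\newcommand{\head}[1]{\medskip{\bf #1}}

\begin{document}

\begin{center}
{\huge\bf The Lefschetz ranks allowed by\\[4pt] a Hilbert function}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent ABSTRACT. Migliore and Zanello determined the Hilbert functions which force multiplication by a general linear form $L$ to have maximal rank. We determine, for every Hilbert function, all the sequences of ranks which this multiplication can have. In characteristic zero we do the same for all powers of $L$ simultaneously, and so classify the generic Jordan degree types of standard graded artinian algebras. In particular, each Hilbert function has an algebra maximizing all these ranks at once, and we give the maxima by a formula. Finally, in any characteristic, we characterize the Hilbert functions of all successive general hyperplane sections of an algebra.

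\bigskip

Throughout, $k$ is an infinite field, $R=k[x_1,\dots,x_r]$, and $A=R/I\neq0$ is a standard graded algebra with Hilbert function $H=(h_0,h_1,\dots)$. An artinian $A$ has the {\it Weak Lefschetz Property} (WLP) if a general linear form $L$ induces maps $A_{n-1}\to A_n$ of maximal rank, and the {\it Strong Lefschetz Property} (SLP) if all the maps $L^{n-d}:A_d\to A_n$ have maximal rank.

The Hilbert functions which {\it allow} these properties were found in [HMNW], and those which allow their iterated versions in [Co] and [HW]. Building on Wiebe's work [Wi], Migliore and Zanello [MZ] found the Hilbert functions which {\it force} the WLP, and Zanello and Zylinski [ZZ] then treated the SLP and the Maximal Rank Property. See [Ck] for codimension two in positive characteristic, and [Tr] for the question of when $H$ determines the generic initial ideal under an iterated SLP. All these results concern maximal rank. For ranks in general, sharp lower bounds are known, and are attained by the lex-segment algebra ([Gr], [HP], [Ga]).

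In this note we describe everything that can occur. The ranks of $L$ are recorded by the Hilbert function $C$ of $A/LA$, and we prove (Theorem 10) that {\it a pair $(H,C)$ occurs if and only if $C$ is an O-sequence and}
$$h_n-h_{n-1}\le c_n\le (h_n)_{<n>}\quad\text{\it for all }n\geq1.$$
The theorem of [MZ] is the case where the upper bound leaves no room for a failure of maximal rank. This result follows from a classification of the ranks of all powers of $L$ (Theorem 7 and Corollary 8), which also yields the exact range of each rank for a given $H$ (Theorem 11).

We then prescribe all successive general hyperplane sections at once (Theorem 14). In characteristic zero this problem is equivalent to describing the Betti tables of componentwise linear ideals. That question was solved for linear resolutions in [Mu] and in three variables in [HSV] (which covers Theorem 10 for $h_1\le3$ in characteristic zero). A general criterion was given in [ABG]; we compare it with ours in Remark 18.

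We begin with notation and the results that we quote.

\head{Definition-Remark 1.} Write positive integers $s$ and $n$ as $s=\binom{s_n}{n}+\cdots+\binom{s_j}{j}$, with $s_n>\cdots>s_j\ge j\ge1$, and set
$$\partial_n(s)=\binom{s_n-1}{n-1}+\cdots+\binom{s_j-1}{j-1},\qquad \partial_n(0)=0,\qquad s_{<n>}=s-\partial_n(s).$$
In [MZ], $\partial_n(s)$ is denoted by $(s_{(n)})^{-1}_{-1}$. The function $\partial_n$ is nondecreasing, and $\partial_n(s)=s$ exactly when $s\le n$. For $d\le n$ put $\partial_{d,n}=\partial_{d+1}\circ\cdots\circ\partial_n$, the identity if $d=n$. An {\it O-sequence} is a sequence of nonnegative integers with $b_0\le1$ and $b_{n-1}\ge\partial_n(b_n)$ for $n\geq1$. Notice that we allow the zero sequence.

We order monomials, of any degrees, lexicographically with $x_1>\cdots>x_r$. A set of monomials is an {\it order ideal} if it is closed under taking divisors, and is {\it shifted} if it is closed under replacing a factor $x_i$ by $x_j$ with $j>i$. A monomial ideal is {\it strongly stable} when its standard monomials form a shifted set. For a set $V$ of monomials of degree $n$, let $\partial V$ be the set of their divisors of degree $n-1$, and $\langle V\rangle$ the set of all their divisors. A bar will always denote the subset of monomials not divisible by $x_r$. If $V$ is shifted and $n\geq1$, then $\partial V=\{v: vx_r\in V\}$. Hence $\partial V$ is shifted, and
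\begin{equation}\label{sh}
|\partial V|=|V|-|\overline V|.
\end{equation}

\head{Theorem 2} (Macaulay). {\it If $V$ is a set of $s$ monomials of degree $n\geq1$, then $|\partial V|\ge\partial_n(s)$. If $V$ consists of the $s$ smallest monomials of degree $n$, then $\partial V$ consists of the $\partial_n(s)$ smallest of degree $n-1$. The Hilbert functions of the nonzero quotients of $R$ are the nonzero O-sequences with $h_1\le r$.}

{\bf Proof.} See [BH], Section 4.2, and [BG], Lemma 3.3.\qed

\head{Theorem 3} (Migliore--Zanello). {\it Let ${\rm char}\,k=0$, let $H$ be a finite Hilbert function, and let $t$ be least with $h_t\le t$. Then $H$ forces the WLP if and only if $h_{n-1}=\partial_n(h_n)$ for $0<n<t$.}

{\bf Proof.} See [MZ], Theorem 5. We will recover it in Corollary 12.\qed

\head{Definition 4.} Let $L,L_1,L_2,\dots$ be general linear forms. For $0\le d\le n$ put
$$\rho(d,n)={\rm rank}(L_1\cdots L_{n-d}:A_d\to A_n),\qquad \rho^*(d,n)={\rm rank}(L^{n-d}:A_d\to A_n).$$
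The {\it rank array} of $A$ is $a(d,n)=\rho(d,n)-\rho(d-1,n)$, where $\rho(-1,n)=0$. The {\it power array} $a^*$ is obtained from $\rho^*$ in the same way. The {\it $n$-th column} of an array $a$ is $(a(0,n),\dots,a(n,n))$. For either array of $A$, its sum is $h_n$ and its last entry is $c_n=\dim(A/LA)_n$. The {\it sectional matrix} of $A$ (see [BR]) is
$$h(i,n)=\dim\big(A/(L_1,\dots,L_{r-i})A\big)_n\qquad(0\le i\le r,\ n\ge0).$$
Each of these numbers is determined by ranks of matrices whose entries are polynomials in the coefficients of the forms. So it may also be computed by taking indeterminates as coefficients.

We say that the characteristic is {\it large} for $A$ if it is zero, or if it is $p>0$ and $A_p=0$.

\head{Lemma 5.} {\it Let $A=R/J$, with $J$ strongly stable, and let $O$ be its set of standard monomials. Let $O(d,n)$ be the set of monomials $v\in k[x_1,\dots,x_{r-1}]$ of degree $d$ such that $vx_r^{n-d}\in O$. Then}
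$$\rho(d,n)=\rho^*(d,n)=|\{u\in O_n: x_r^{n-d}\mid u\}|=|\partial^{\,n-d}O_n|,$$
$$a(d,n)=|O(d,n)|,\qquad h(i,n)=|O_n\cap k[x_1,\dots,x_i]|.$$

{\bf Proof.} Suppose that $x_r$ occurs in $L$. The automorphism which sends $x_r$ to $L$ and fixes the other variables preserves all strongly stable ideals, in particular $J$ and $J:x_r$. Thus $J:L=J:x_r$ and $R/(J,L)\cong R/(J,x_r)$. The formulas follow by iterating these two facts.\qed

\medskip
In positive characteristic a generic initial ideal need not be strongly stable, so we construct a substitute. The interchange of a colon and a sum in the next proof comes from Green's argument [Gr]; see also [Ca].

\head{Proposition 6.} {\it i). For every $A=R/I$ there is a strongly stable ideal $J\subset R$ such that $R/J$ has the same rank array and the same sectional matrix as $A$.

ii). If the characteristic is large for $A$, there is also such a $J$ with the power array of $A$ in place of its rank array.}

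{\bf Proof.} i). Extend $k$ by indeterminate coefficients for $L_1,L_2,\dots$. To each word $w$ in two letters $\kappa,\pi$ we attach an ideal $I_w$. We put $I_\emptyset=I$ and, if $w$ has length $m$,
$$I_{w\kappa}=I_w:L_{m+1},\qquad I_{w\pi}=I_w+(L_{m+1}).$$
Let $f_w$ be the Hilbert function of $R/I_w$. Permutations of the $L_i$ are induced by field automorphisms fixing $k$, so any other sequence of distinct $L_i$ gives the same $f_w$. Both operations preserve inclusions, and every ideal $I'$ satisfies $I'\subset I':L$ and $(I':L)+(L')\subset(I'+(L')):L$. Therefore
\begin{equation}\label{words}
f_{w\kappa w'}\le f_{ww'}\qquad\text{and}\qquad f_{w\pi\kappa w'}\le f_{w\kappa\pi w'}.
\end{equation}
The exact sequence of multiplication by a linear form gives $f_w(n)=f_{w\pi}(n)+f_{w\kappa}(n-1)$, whence
\begin{equation}\label{expand}
f_w(n)=\sum_{j\ge0}f_{w\kappa^j\pi}(n-j).
\end{equation}

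For $u=x_1^{\alpha_1}\cdots x_r^{\alpha_r}$ let $w(u)=\kappa^{\alpha_r}\pi\,\kappa^{\alpha_{r-1}}\pi\cdots\kappa^{\alpha_1}\pi$. The ideal $I_{w(u)}$ contains $r$ independent linear forms, so it is either the irrelevant ideal or the unit ideal. Let $O$ be the set of those $u$ for which it is the former. Dividing $u$ by a variable deletes a letter $\kappa$, and replacing $x_i$ by $x_{i+1}$ turns one $\pi\kappa$ into $\kappa\pi$. By (\ref{words}), $O$ is a shifted order ideal.

Now apply (\ref{expand}) repeatedly, until every word has $r$ letters $\pi$. Starting from $\pi^{r-i}$ and from $\kappa^{n-d}$, we get
$$f_{\pi^{r-i}}(n)=|O_n\cap k[x_1,\dots,x_i]|,\qquad f_{\kappa^{n-d}}(d)=|\{u\in O_n:x_r^{n-d}\mid u\}|.$$
The left-hand sides are $h(i,n)$ and $\rho(d,n)$, so Lemma 5 concludes the proof.

ii). Take the reverse lexicographic generic initial ideal $J$ of $I$. It is Borel-fixed. In characteristic zero this makes it strongly stable, and in characteristic $p$ it does so in degrees less than $p$, which suffices as $A_p=0$ ([Ei], Theorems 15.20 and 15.23). Reverse lexicographic initial ideals commute with adding the last variable and with taking the colon by it ([Ei], Proposition 15.12). So Lemma 5 applies again.\qed

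\medskip
Call an array $(a(d,n))_{0\le d\le n}$ of nonnegative integers {\it admissible} if $a(0,0)=1$, each column is an O-sequence, and $a(d,n)\ge a(d,n+1)$ for all $d\le n$. Our first main result says that nothing else is required of a rank array. Its proof replaces each slice $O(d,n)$ by a lex segment, a familiar device (see, e.g., [CK]).

\head{Theorem 7.} {\it The rank arrays of standard graded $k$-algebras are exactly the admissible arrays. Every admissible array is also a power array, and in large characteristic every power array is admissible.}

{\bf Proof.} For necessity we may assume, by Proposition 6, that we are in the situation of Lemma 5. Dividing by $x_r$ shows that $O(d,n+1)\subset O(d,n)$. Replacing a variable by $x_r$ shows that $\partial O(d,n)\subset O(d-1,n)$. By Theorem 2, the array is admissible.

Conversely, let $a$ be admissible and put $r=a(1,1)+1$. The diagonal of $a$ is an O-sequence, since $a(n-1,n-1)\ge a(n-1,n)\ge\partial_n(a(n,n))$. So there are at least $a(d,d)\ge a(d,n)$ monomials of degree $d$ in $x_1,\dots,x_{r-1}$. Let $O(d,n)$ consist of the $a(d,n)$ smallest of them, and set
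$$O=\{vx_r^{n-d}: 0\le d\le n,\ v\in O(d,n)\}.$$
Each $O(d,n)$ is shifted in $x_1,\dots,x_{r-1}$, and $\partial O(d,n)\subset O(d-1,n)$ by Theorem 2. Hence $O$ is shifted. It is closed under division by $x_r$, because $O(d,n+1)\subset O(d,n)$. Division by $x_i$ amounts to replacing $x_i$ by $x_r$ and then dividing by $x_r$, so $O$ is an order ideal. By Lemma 5, both arrays of the corresponding algebra are equal to $a$.\qed

\medskip
An artinian algebra has a basis made of homogeneous strings $v,Lv,\dots,L^jv$, with $L^{j+1}v=0$. The multiset of intervals $[\deg v,\deg v+j]$ is its {\it generic Jordan degree type} (see [IMM]).

\head{Corollary 8.} {\it Let ${\rm char}\,k=0$. A finite nonempty multiset of intervals of nonnegative integers is the generic Jordan degree type of a standard graded artinian algebra if and only if, for every $n$, the intervals containing $n$, counted according to their left endpoints, form an O-sequence.}

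{\bf Proof.} The number of strings which start in degree $d$ and reach degree $n$ is $a^*(d,n)$. For any multiset of intervals these counts are nonincreasing in $n$. If the columns are O-sequences and one of them is nonzero, then exactly one interval starts at $0$. Now apply Theorem 7.\qed

\medskip
We next fix the Hilbert function.

\head{Lemma 9.} {\it Let $h_0=1,h_1,\dots$ be integers, and let $\ell$ be an admissible array with
$$\sum_{d=0}^n\ell(d,n)\le h_n\le h_{n-1}+\ell(n,n)\qquad\text{for all }n\ge1.$$
Then there is an algebra with Hilbert function $(h_n)$, with $c_n=\ell(n,n)$, and with}
\begin{equation}\label{min}
\rho(d,n)=\min_{d\le m\le n}\Big\{h_m-\sum_{j=d+1}^m\ell(j,m)\Big\}.
\end{equation}

{\bf Proof.} By Theorem 7 it is enough to build a suitable admissible array $a\ge\ell$. We do so one column at a time, starting with $a(0,0)=1$. Given column $n-1$, consider
$$\big(a(0,n-1),\dots,a(n-1,n-1),\ell(n,n)\big).$$
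This sequence dominates the $n$-th column of $\ell$, and its sum is at least $h_n$. Lower its entries of index $n-1,n-2,\dots$ in turn, the $d$-th no further than $\ell(d,n)$, and stop when the sum is $h_n$. The result is column $n$. For some $\tau\le n-1$ we have
$$a(d,n)=a(d,n-1)\ \text{ if } d<\tau,\qquad a(d,n)=\ell(d,n)\ \text{ if }d>\tau.$$
This column is an O-sequence. Indeed, for $1\le d\le\tau$,
$$a(d-1,n)=a(d-1,n-1)\ge\partial_d(a(d,n-1))\ge\partial_d(a(d,n)),$$
while for $d>\tau$ we have $a(d-1,n)\ge\ell(d-1,n)\ge\partial_d(\ell(d,n))=\partial_d(a(d,n))$.

For $d<n$, the sum $\rho(d,n)=\sum_{j\le d}a(j,n)$ is at most $\rho(d,n-1)$, with equality if $d<\tau$. It is also at most $h_n-\sum_{j>d}\ell(j,n)$, with equality if $d\ge\tau$. Hence it is the minimum of the two, and (\ref{min}) follows by induction on $n$.\qed

\head{Theorem 10.} {\it Let $H$ and $C$ be sequences of nonnegative integers with $h_0=c_0=1$. There is an algebra $A$ with Hilbert function $H$, such that $A/LA$ has Hilbert function $C$ for a general linear form $L$, if and only if $C$ is an O-sequence and}
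$$h_n-h_{n-1}\le c_n\le(h_n)_{<n>}\qquad\text{\it for all }n\ge1.$$

{\bf Proof.} Necessity is well known. The sequence $C$ is a Hilbert function, and $h_n-c_n=\rho(n-1,n)$. This rank is at most $h_{n-1}$. It is at least $\partial_n(h_n)$ by Proposition 6, Lemma 5 and Theorem 2; this is Green's bound.

For sufficiency put $\ell(d,n)=\partial_{d,n}(c_n)$. This array is admissible because $C$ is an O-sequence. Fix $n\geq 1$, and take a lex-segment algebra of dimension $h_n$ in degree $n$. By Theorem 7, (\ref{sh}) and Theorem 2, the $n$-th column of its rank array is an O-sequence with sum $h_n$ and last entry $(h_n)_{<n>}\ge c_n$. It therefore dominates the $n$-th column of $\ell$, and $\sum_d\ell(d,n)\le h_n$. Now apply Lemma 9.\qed

\medskip
For a finite Hilbert function $H$, put $\gamma_0=1$ and
$$\gamma_n=\max_{m\ge n}\ \partial_{n,m}\big(\max\{0,h_m-h_{m-1}\}\big)\qquad(n\ge1).$$
This is the least O-sequence which dominates the first difference of $H$. Define
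$$\rho^-(d,n)=\partial_{d,n}(h_n),\qquad \rho^+(d,n)=\min_{d\le m\le n}\Big\{h_m-\sum_{j=d+1}^m\partial_{j,m}(\gamma_m)\Big\}.$$

\head{Theorem 11.} {\it As $A$ ranges over the algebras with finite Hilbert function $H$, the rank $\rho(d,n)$ takes exactly the integer values from $\rho^-(d,n)$ to $\rho^+(d,n)$. The lex-segment algebra attains all the lower bounds, and there is one algebra which attains all the upper bounds. In large characteristic the same holds for $\rho^*$.}

{\bf Proof.} The assertions on $\rho^-$ (compare [HP] and [Ga]) follow from Proposition 6, Lemma 5 and Theorem 2.

The array $\ell_0(d,n)=\partial_{d,n}(\gamma_n)$ is admissible. For any $A$ with Hilbert function $H$, Theorem 10 gives $c_n\ge\gamma_n$. Hence $a\ge\ell_0$, because the columns of $a$ are O-sequences. For $d\le m\le n$ we obtain
$$\rho(d,n)\le\rho(d,m)=h_m-\sum_{j=d+1}^ma(j,m)\le h_m-\sum_{j=d+1}^m\ell_0(j,m).$$
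Thus $\rho\le\rho^+$.

Let $\lambda\ge\ell_0$ be the rank array of the lex-segment algebra. Every admissible $\ell$ with $\ell_0\le\ell\le\lambda$ satisfies the hypotheses of Lemma 9. Formula (\ref{min}) gives $\rho^+$ for $\ell=\ell_0$, and $\rho^-$ for $\ell=\lambda$. If $\ell\ne\lambda$, choose the least $n$, and then the least $d$, with $\ell(d,n)<\lambda(d,n)$, and add $1$ to this entry. The array remains admissible, since its entries in positions $(d-1,n)$ and $(d,n-1)$, when present, already agree with $\lambda$. Finitely many such steps lead from $\ell_0$ to $\lambda$, and each changes (\ref{min}) by at most $1$. So all intermediate values occur.

The last assertion holds because, by Theorem 7, rank arrays and power arrays with Hilbert function $H$ then form the same set.\qed

\head{Corollary 12.} {\it Let $H$ be a finite Hilbert function.

i). In large characteristic, $L^{n-d}:A_d\to A_n$ has maximal rank for all (respectively, for some) algebras with Hilbert function $H$ if and only if $\rho^-(d,n)$ (respectively, $\rho^+(d,n)$) equals $\min\{h_d,h_n\}$.

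ii). In large characteristic, $H$ determines the generic Jordan degree type if and only if $\rho^-=\rho^+$.

iii). Theorem 3 holds over every infinite field.}

{\bf Proof.} Parts i) and ii) are immediate. For iii), by Theorem 11, $H$ forces the WLP if and only if $\partial_n(h_n)=\min\{h_{n-1},h_n\}$ for all $n\geq1$. For $n\ge t$, Macaulay's theorem gives $h_n\le n$, so $\partial_n(h_n)=h_n\le h_{n-1}$ and the condition holds. For $n<t$ we have $\partial_n(h_n)<h_n$, and the condition becomes $\partial_n(h_n)=h_{n-1}$.\qed

\medskip
We now turn to successive hyperplane sections. Here it is not enough to apply Theorem 10 to consecutive rows of the sectional matrix (see Example 17). The binomial operators have to be replaced by functions which depend on all the previous rows.

\head{Definition 13.} Let $h(i,n)$, for $0\le i\le r$ and $n\ge0$, be nonnegative integers with $h(i,0)=1$, and with $h(0,n)=0$ for $n\ge1$. For integers $s\ge0$ put $\sigma^0_n(s)=\sigma^i_0(s)=s$ and, for $i,n\ge1$,
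\begin{align*}
\mu^i_n(s)&=\max\{c:\ 0\le c\le h(i-1,n),\ \sigma^{i-1}_n(c)\le s\},\\
\sigma^i_n(s)&=s+\sigma^i_{n-1}\big(s-\mu^i_n(s)\big).
\end{align*}
These are well defined, since by induction $\sigma^i_n(0)=0$ and $\sigma^i_n(s)\ge s$.

Following Shakin [Sh], an ideal is {\it piecewise lex} if it has the form $P_1R+\cdots+P_rR$, where $P_i$ is a lex-segment ideal of $k[x_1,\dots,x_i]$. Such an ideal is strongly stable.

\head{Theorem 14.} {\it For a matrix as in Definition 13, the following are equivalent:

a). It is the sectional matrix of a quotient of $R$.

b). For all $1\le i\le r$ and $n\ge1$,
$$\sigma^{i-1}_n\big(h(i-1,n)\big)\le h(i,n)\le h(i,n-1)+h(i-1,n).$$

c). It is the sectional matrix of $R/P$ for a piecewise lex ideal $P$.

\noindent The ideal $P$ in c) is unique. In particular, the possible sectional matrices do not depend on the characteristic.}

{\bf Proof.} If $Q$ is a set of monomials, we write $Q_n[s]$ for its $s$ smallest elements of degree $n$, and call this a {\it segment} of $Q_n$.

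We start with a property of piecewise lex ideals, which also underlies Shakin's version of Macaulay's theorem. If $Q$ is the set of standard monomials of $P=P_1R+\cdots+P_rR$ and $u\in Q_n$, then
\begin{equation}\label{seg}
\big\langle\{v\in Q_n:v\le u\}\big\rangle=\{v\in Q:\deg v\le n,\ v\le u\}.
\end{equation}
The inclusion $\subset$ is clear. For $v$ in the right-hand side, put $v'=vx_r^{n-\deg v}$, so that $v'\le u$. For $i<r$ we have $v'\notin P_iR$, because $v\notin P_iR$. Also $v'\notin P_r$, because $u\notin P_r$. So $v'\in Q_n$, which proves (\ref{seg}). In particular, $\partial$ takes segments of $Q_n$ to segments of $Q_{n-1}$.

Clearly c) implies a). By Proposition 6 and Lemma 5, it remains to prove the following two claims. We do so together by induction on $r$, the case $r=0$ being trivial.

{\it Claim 1. If b) holds, then exactly one piecewise lex ideal has the given sectional matrix. Its set $Q$ of standard monomials satisfies $|\langle Q_n[s]\rangle|=\sigma^r_n(s)$ for $s\le h(r,n)$.}

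{\it Claim 2. The sectional matrix of a nonempty shifted order ideal $O$ satisfies b), and $|\langle V\rangle|\ge\sigma^r_n(|V|)$ for every shifted $V\subset O_n$.}

To prove Claim 1, let $P'\subset k[x_1,\dots,x_{r-1}]$ be the piecewise lex ideal given by rows $0,\dots,r-1$. Let $Q'$ and $U$ be the sets of standard monomials of $P'$ and of $P'R$. The map $v\mapsto vx_r^{n-\deg v}$ is an order-preserving bijection from $\{v\in Q':\deg v\le n\}$ onto $U_n$. By (\ref{seg}) for $Q'$ and by induction, the $c$-th smallest element of $Q'_n$ is therefore the $\sigma^{r-1}_n(c)$-th smallest element of $U_n$. So, for $n\geq1$, the segment $U_n[s]$ contains exactly $\mu^r_n(s)$ monomials not divisible by $x_r$. Since it is shifted, (\ref{sh}) and (\ref{seg}) for $U$ give
\begin{equation}\label{shU}
\partial(U_n[s])=U_{n-1}[s-\mu^r_n(s)].
\end{equation}

Summing the right-hand inequalities of b) gives $h(r,n)\le\sum_{d\le n}h(r-1,d)=|U_n|$. So we may set $Q_n=U_n[h(r,n)]$. The left-hand inequality says that $\mu^r_n(h(r,n))=h(r-1,n)$, that is, $\overline{Q_n}=Q'_n$. The right-hand inequality and (\ref{shU}) then give $\partial Q_n\subset Q_{n-1}$. Thus $Q$ is a shifted order ideal with the given sectional matrix.

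The ideal spanned by the monomials outside $Q$ is $P'R+P_r$, where $P_r$ is generated by the monomials which exceed all elements of $Q$ of their own degree. Being generated by lex segments, $P_r$ is a lex-segment ideal. So our ideal is piecewise lex. The formula for $|\langle Q_n[s]\rangle|$ follows from (\ref{shU}) by induction on $n$. It shows that $\sigma^r_n$ is nondecreasing on $[0,h(r,n)]$.

For uniqueness, let $P=P_1R+\cdots+P_rR$ be any piecewise lex ideal with this matrix. Its intersection with $k[x_1,\dots,x_{r-1}]$ is piecewise lex, hence equal to $P'$. So $P=P'R+P_r$, and its standard monomials of degree $n$ form a segment of $U_n$. They must be $Q_n$.

To prove Claim 2, note that by induction it holds for $\overline O$. Let $V\subset O_n$ be shifted, with $n\ge1$. Then $V$ contains $vx_r^{n-\deg v}$ for each $v\in\langle\overline V\rangle$, so
\begin{equation}\label{key}
|V|\ge|\langle\overline V\rangle|\ge\sigma^{r-1}_n(|\overline V|).
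\end{equation}
For $V=O_n$ this is the left-hand inequality of b) with $i=r$. The right-hand one follows from (\ref{sh}). So b) holds, and the monotonicity noted above is available. By (\ref{key}) we have $|\overline V|\le\mu^r_n(|V|)$, that is,
\begin{equation}\label{rel}
|\partial V|\ge|V|-\mu^r_n(|V|).
\end{equation}
Since $\partial V$ is a shifted subset of $O_{n-1}$, induction on $n$ (the case $n=0$ being clear) gives
$$|\langle V\rangle|=|V|+|\langle\partial V\rangle|\ge|V|+\sigma^r_{n-1}(|\partial V|)\ge\sigma^r_n(|V|).$$
This proves Claim 2 and the theorem.\qed

\medskip
The two classifications can be combined, so that ranks and sections are prescribed together.

\head{Corollary 15.} {\it Let $r\ge2$, let $(h(i,n))$ be a sectional matrix, and let $a$ be an admissible array with $\sum_da(d,n)=h(r,n)$ and $a(n,n)=h(r-1,n)$ for all $n$. Some quotient of $R$ has both this matrix and the rank array $a$ if and only if
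$$a(d-1,n)\ge a(d,n)-\mu^{r-1}_d\big(a(d,n)\big)\qquad\text{for all }1\le d\le n.$$
In large characteristic the same holds for power arrays.}

{\bf Proof.} For necessity, reduce to a shifted order ideal $O$ by Proposition 6. Then apply (\ref{rel}), in $r-1$ variables, to $O(d,n)\subset\overline O_d$. For sufficiency, repeat the construction of Theorem 7 with $O(d,n)=Q'_d[a(d,n)]$, where $Q'$ is as in the last proof. The inclusion $\partial O(d,n)\subset O(d-1,n)$ now comes from (\ref{shU}) in $r-1$ variables.\qed

\head{Corollary 16.} {\it Every proper componentwise linear ideal of $R$ has the same graded Betti numbers as exactly one piecewise lex ideal.}

{\bf Proof.} By [HSV], Section 2, componentwise linear ideals and strongly stable ideals have the same Betti tables. It is also shown there that the Betti table of a strongly stable ideal $J$ determines, and is determined by, the numbers of monomials of $J_n$ whose last variable is $x_i$. By Lemma 5, these numbers are equivalent to the sectional matrix of $R/J$. Now apply Theorem 14.\qed

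\head{Example 17.} i). In [MZ], Proposition 9, the Hilbert function $(1,3,6,10,12,12)$ is shown to admit algebras with and without the WLP. Here $12_{<4>}=3$ and $12_{<5>}=2$. By Theorem 10, the possible $C$ are exactly the six sequences $(1,2,3,4,c_4,c_5)$ with $c_4\in\{2,3\}$ and $c_5\in\{0,1,2\}$.

ii). Consider the rows $(1,4,6)$, $(1,3,3)$, $(1,2,0)$, $(1,1,0)$, for $i=4,3,2,1$. Any two consecutive ones satisfy Theorem 10. However, $\sigma^3_2(3)=3+3+1>6$, so they do not form a sectional matrix.

iii). The hypothesis on the characteristic cannot be weakened in the statement of Theorem 7 on powers. In characteristic $p$, let $A=k[x,y]/((x^p,y^p)+(x,y)^{p+1})$. Then $A_{p+1}=0$ and $A_p\neq0$, but $L^p=0$. So the $p$-th column of $a^*$ is nonzero and begins with $0$, and is not an O-sequence.

\head{Remark 18.} i). In [ABG], the Betti tables of Corollary 16 are described by means of a criterion for the $\tilde h$-triangles of sequentially Cohen--Macaulay complexes. Our proof does not use that criterion. In the form stated in Section 4 of arXiv:1502.01183, it seems to need further conditions, because its condition (c) compares each row only with the last row. Consider the triangle with rows
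$$(1),\quad(1,6),\quad(1,5,10),\quad(1,4,5,7),\quad(1,3,1,1,1),\quad(1,0,0,0,0,0).$$
It satisfies conditions (a) and (b) there. Replacing the $7$ by $6$ gives the triangle of a shifted complex (a $4$-simplex with two tetrahedra glued along one triangle). So does replacing the $3$ by $1$ (the facets are $12345$, $127$, and $ij6$ for $i<j\le4$). Hence each row also passes (c).

Yet no complex has this triangle. Its pure $2$- and $3$-skeleta would both have $7$ vertices and $16$ edges. Their common graph would be $K_5$ with two more vertices, each of degree at least $3$. Such a graph has at most $16$ triangles, whereas the row $(1,4,5,7)$ asks for $17$.

ii). Two problems are not settled here. We have not classified the power arrays in small characteristic, where products of independent linear forms take the place of powers in our results. Also, the algebras we construct are rarely level, and we do not determine the possible ranks within the classes of level or Gorenstein algebras. The latter problem includes the WLP conjecture for Gorenstein algebras of codimension three.

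\bigskip\bigskip
\noindent{\bf\huge References}

\medskip
\setlength{\parindent}{0pt}
[ABG] K. Adiprasito, A. Bj\"orner and A. Goodarzi: {\it Face numbers of sequentially Cohen-Macaulay complexes and Betti numbers of componentwise linear ideals}, J. Eur. Math. Soc. 19 (2017); arXiv:1502.01183.

[BG] A.M. Bigatti and A.V. Geramita: {\it Level algebras, lex segments and minimal Hilbert functions}, Comm. Algebra 31 (2003), 1427--1451.

[BR] A.M. Bigatti and L. Robbiano: {\it Borel sets and sectional matrices}, Ann. Comb. 1 (1997), 197--213.

[BH] W. Bruns and J. Herzog: {\it Cohen-Macaulay rings}, revised edition, Cambridge University Press (1998).

[Ca] G. Caviglia: {\it A hyperplane restriction theorem and applications to reductions of ideals}, arXiv:2104.11836.

[CK] G. Caviglia and M. Kummini: {\it Poset embeddings of Hilbert functions and Betti numbers}, arXiv:1210.5562.

[Co] A. Constantinescu: {\it Hilbert function and Betti numbers of algebras with Lefschetz property of order $m$}, arXiv:0707.2330.

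[Ck] D. Cook II: {\it The strong Lefschetz property in codimension two}, arXiv:1301.7614.

[Ei] D. Eisenbud: {\it Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Math. 150, Springer (1995).

[Ga] V. Gasharov: {\it Hilbert functions and homogeneous generic forms II}, Compositio Math. 116 (1999), 167--172.

[Gr] M. Green: {\it Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann}, Lecture Notes in Math. 1389, Springer (1989), 76--86.

[HMNW] T. Harima, J. Migliore, U. Nagel and J. Watanabe: {\it The Weak and Strong Lefschetz Properties for Artinian $K$-algebras}, J. Algebra 262 (2003), 99--126.

[HW] T. Harima and A. Wachi: {\it Generic initial ideals, graded Betti numbers, and $k$-Lefschetz properties}, Comm. Algebra 37 (2009), 4012--4025.

[HP] J. Herzog and D. Popescu: {\it Hilbert functions and generic forms}, Compositio Math. 113 (1998), 1--22.

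[HSV] J. Herzog, L. Sharifan and M. Varbaro: {\it The possible extremal Betti numbers of a homogeneous ideal}, Proc. Amer. Math. Soc. 142 (2014); arXiv:1111.0442.

[IMM] A. Iarrobino, P. Macias Marques and C. McDaniel: {\it Artinian algebras and Jordan type}, arXiv:1802.07383.

[MZ] J. Migliore and F. Zanello: {\it The Hilbert functions which force the Weak Lefschetz Property}, J. Pure Appl. Algebra 210 (2007); arXiv:math/0609150.

[Mu] S. Murai: {\it Hilbert functions of $d$-regular ideals}, arXiv:math/0611020.

[Sh] D.A. Shakin: {\it Piecewise lexsegment ideals}, Sb. Math. 194 (2003), 1701--1724.

[Tr] Van Duc Trung: {\it When Hilbert functions determine generic initial ideals}, arXiv:2610.07799.

[Wi] A. Wiebe: {\it The Lefschetz Property for componentwise linear ideals and Gotzmann ideals}, Comm. Algebra 32 (2004), 4601--4611.

[ZZ] F. Zanello and J.V. Zylinski: {\it Forcing the Strong Lefschetz and the Maximal Rank Properties}, J. Pure Appl. Algebra 213 (2009); arXiv:0804.2877.

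\end{document}
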